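\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\spn}{span}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}

\title[An inhomogeneous quadratic form and a linear form]{A short proof of density at integer points for an inhomogeneous quadratic form and a tangent linear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the density theorem of Bandi and Ghosh for an inhomogeneous ternary quadratic form and a tangent linear form. It uses neither Ratner's theorems nor a classification of subgroups. The original irrationality hypothesis needs a correction, and we replace it by a necessary and sufficient one.
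\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the simultaneous values of a quadratic polynomial and a linear form on $\ZZ^3$. The subject begins with Margulis' proof \cite{Ma89} of the Oppenheim conjecture: a nondegenerate indefinite quadratic form in at least three variables takes a dense set of values at integer points, unless it is a multiple of a rational form. Dani and Margulis gave an elementary treatment in \cite{DMel}.

\subsection*{Inhomogeneous quadratic forms}
For a quadratic form $Q$ and a vector $\xi$, write $Q_\xi(x)=Q(x+\xi)$. Margulis and Mohammadi \cite{MaMo} proved a quantitative Oppenheim theorem for such polynomials, and later work is surveyed in \cite{DG}. The constant term has no effect on density, so we call a polynomial \emph{rational} if all its nonconstant terms have rational coefficients.

\subsection*{Systems of forms}
Let $Q$ be ternary, and let $L$ be a linear form whose kernel is tangent to the cone $\{Q=0\}$. Dani and Margulis \cite{DM90} showed that $(Q,L)(\ZZ^3)$ is dense in $\RR^2$ when no nonzero combination of $Q$ and $L^2$ is rational. They did so by determining the orbit closures of a unipotent flow on $\SL(3,\RR)/\SL(3,\ZZ)$. Pairs in more variables are treated in \cite{Goro, HLM}. Bandi and Ghosh \cite{BG} took up the pair $(Q_\xi,L)$. They apply Ratner's orbit closure theorem \cite{Ratner}, list some forty candidate subgroups using a classification of subalgebras, and then examine the list. We know of no other treatment of the inhomogeneous pair. All our references to \cite{BG} are to its arXiv version.

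\subsection*{Results}
We prove the following.

\begin{theorem}\label{thm:main}
Let $Q$ be a nondegenerate indefinite quadratic form on $\RR^3$, let $\xi\in\RR^3$, and let $L$ be a linear form such that the plane $\{L=0\}$ is tangent to the cone $\{Q=0\}$. Then $\{(Q_\xi(x),L(x)) : x\in\ZZ^3\}$ is dense in $\RR^2$ if and only if
\begin{equation}\label{eq:irr}
\text{no nonzero real linear combination of $Q_\xi$, $L^2$ and $L$ is rational.}
\end{equation}
\end{theorem}

\noindent\textbf{Remarks}:
\begin{enumerate}
\item The only dynamical inputs are Birkhoff's ergodic theorem and the nondivergence of polynomial trajectories in the space of lattices (Theorem \ref{thm:nd}). We assume neither the Oppenheim conjecture nor the density theorem of \cite{DM90} quoted above, which is the case $\xi=0$.
\item The proof passes to a recurrent affine lattice which still satisfies \eqref{eq:irr}. Close returns of this lattice produce explicit maps of $\RR^2$ which preserve the closure of the set of values, and these maps force it to be the whole plane. No orbit closure or invariant measure has to be identified.
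\item Rescaling the polynomial divergence of nearby orbits, as in Lemma \ref{lem:drift}, is the method of Margulis \cite{Ma89} and of Dani and Margulis \cite{DM90}. Its combination with the ergodic theorem comes from Ratner's work; see \cite{WM}. Lemma \ref{lem:rec} is a weak form of the avoidance principle of \cite{DM93}; see also \cite{LMMS}. We obtain it directly from nondivergence, by varying the norm on a space of polynomials.
\end{enumerate}

In place of \eqref{eq:irr}, Theorem 1.1 of \cite{BG} assumes that
\begin{equation}\label{eq:BG}
\text{every nonzero linear combination of $Q_\xi$ and $L^2$ is irrational,}
\end{equation}
where ``irrational'' means that the quadratic part or the linear part is not a multiple of an integral form. This hypothesis is not quite sufficient. The next statement gives the conclusion of that theorem for every pair for which it is true.

\begin{corollary}\label{cor:BG}
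Let $Q,\xi,L$ be as in Theorem \ref{thm:main}, and assume \eqref{eq:BG}. Then $(Q_\xi,L)(\ZZ^3)$ is dense in $\RR^2$, unless $aQ_\xi+bL^2+cL$ is rational for some real $a,b,c$ with $ac\ne0$. This exception does occur, and density fails whenever it does.
\end{corollary}

\section{Notation}
The group $G=\SL(3,\RR)\ltimes\RR^3$ acts on $\RR^3$ by affine maps. Let $X=G/(\SL(3,\ZZ)\ltimes\ZZ^3)$ be the space of affine lattices $\Lambda=g\ZZ^3$, $g\in G$. Each $\Lambda$ is a translate of the unimodular lattice $\Lambda-\Lambda$. Put
$$Q_0(p)=2p_1p_3-p_2^2,\qquad L_0(p)=p_3,\qquad
u_t=\begin{pmatrix}1&t&t^2/2\\0&1&t\\0&0&1\end{pmatrix},$$
and let $f=(Q_0,L_0)$ and $U=\{u_t:t\in\RR\}$. We study the closed sets
$$A(\Lambda)=\overline{f(\Lambda)}\subseteq\RR^2.$$
Since $f\circ u_t=f$, we have $A(\Lambda')\subseteq A(\Lambda)$ whenever $\Lambda'\in\overline{U\Lambda}$.

The space of $U$-invariant polynomials of degree at most $2$ is
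$$\cW=\spn(Q_0,L_0^2,L_0,1).$$
Indeed, the generator $p_2\partial_1+p_3\partial_2$ of $U$ kills $1$ and $Q_0$, and acts on a complement to their span by
$$p_1\mapsto p_2\mapsto p_3\mapsto0,\qquad
p_1^2\mapsto 2p_1p_2\mapsto 2(p_2^2+p_1p_3)\mapsto 6p_2p_3\mapsto 6p_3^2\mapsto0.$$
The polynomial $\kappa Q_0+aL_0^2+bL_0+d$ has Hessian determinant $8\kappa^3$ and, if $\kappa\neq0$, critical value $d$. Both quantities are continuous and $G$-invariant on the polynomials with nonsingular Hessian. Hence
\begin{equation}\label{eq:shape}
\cW\cap\overline{\{Q_0\circ g:g\in G\}}\ \subseteq\ Q_0+\spn(L_0^2,L_0).
\end{equation}

Let $E\cong\RR^9$ be the space of polynomials of degree at most $2$ modulo constants, and let $W$ be the image of $\cW$ in $E$. As $U$ fixes the origin of $\RR^3$, the $U$-fixed vectors of $E$ are exactly those of $W$. To $\Lambda=g\ZZ^3$ we attach the lattice
$$\Delta(\Lambda)=\{w\in E : w\circ g\text{ has integer coefficients}\}.$$
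It does not depend on the choice of $g$, and $\Delta(h\Lambda)=\Delta(\Lambda)\circ h^{-1}$ for $h\in G$. We say that $\Lambda$ is
\begin{itemize}
\item \emph{irrational} if $\Delta(\Lambda)\cap W=\{0\}$;
\item \emph{strongly recurrent} if, for every real sequence $T_n$ with $|T_n|\to\infty$, there are $t_n$ with $t_n/T_n\to1$ and $u_{t_n}\Lambda\to\Lambda$.
\end{itemize}

\section{Preparatory Lemmata}
We use the nondivergence theorem of Margulis and Dani \cite{Dani86} in the following uniform version, due to Kleinbock and Margulis.

\begin{theorem}[\cite{KM}]\label{thm:nd}
There is an absolute constant $\varepsilon>0$ with the following property. Let $h:\RR\to\GL(9,\RR)$ have polynomial entries of degree at most $4$, and suppose that $h(0)\ZZ^9$ has no nonzero vector of length less than $1$. Then, for every $T>0$, the set of $t\in[0,T]$ for which $h(t)\ZZ^9$ has no nonzero vector of length less than $\varepsilon$ has measure at least $T/2$.
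\end{theorem}

This is a special case of \cite[Theorem 5.2]{KM}. That theorem has two hypotheses on the covolumes of the images under $h(t)$ of subgroups of $\ZZ^9$, and both hold with absolute constants. The $(C,\alpha)$-good property follows from \cite[Lemma 3.1 and Proposition 3.2]{KM}. The lower bound on the suprema follows from Minkowski's convex body theorem at $t=0$.

\begin{lemma}\label{lem:rec}
If $\Lambda_0$ is irrational, then $\overline{U\Lambda_0}$ contains an irrational, strongly recurrent point.
\end{lemma}

\begin{proof}
Fix a Euclidean norm on $E$. For each integer $k\ge1$ define another one by
$$\|w+w'\|_k^2=k^{-2}\|w\|^2+R_k^2\|w'\|^2\qquad(w\in W,\ w'\in W^\perp).$$
Only finitely many nonzero vectors of $\Delta(\Lambda_0)$ have length less than $k$, and none of them lies in $W$. We can therefore choose $R_k\geq1$ so large that $\|w\|_k\ge1$ for all nonzero $w\in\Delta(\Lambda_0)$. Let
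$$K_k=\{\Lambda\in X : \|w\|_k\ge\varepsilon\text{ for all nonzero }w\in\Delta(\Lambda)\}.$$
This set is compact by Mahler's criterion, because $\Delta(\Lambda)$ contains the lattice of linear forms dual to $\Lambda-\Lambda$. Theorem \ref{thm:nd}, applied in an orthonormal basis for $\|\cdot\|_k$, shows that $u_t\Lambda_0\in K_k$ for at least half of the times $t$ in every interval $[0,T]$.

Let $\mu$ be a weak-$*$ limit point of the measures $\frac1T\int_0^T\delta_{u_t\Lambda_0}\,dt$ as $T\to\infty$. It is a $U$-invariant measure on $\overline{U\Lambda_0}$ of mass at most $1$, and $\mu(K_k)\ge1/2$ for every $k$, by compactness. So the points lying in infinitely many $K_k$ form a set of measure at least $1/2$. All these points are irrational, since $\|w\|_k\to0$ for each $w\in W$.

It remains to see that $\mu$-almost every $\Lambda$ is strongly recurrent. Apply Birkhoff's theorem to a countable base of open sets. It shows that, for almost every $\Lambda$, the return times to each basic neighbourhood of $\Lambda$ have a positive limiting density in both directions. Hence, for each $\delta>0$, there is a return time between $T$ and $(1+\delta)T$ as soon as $|T|$ is large. Letting $\delta$ and the neighbourhood shrink gives strong recurrence.
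\end{proof}

\begin{lemma}\label{lem:return}
Let $\Lambda$ be irrational and strongly recurrent. Then every neighbourhood of the identity in $G$ contains an element $g$ with $g\Lambda\in U\Lambda$ and $Q_0\circ g\notin\cW$.
\end{lemma}

\begin{proof}
Choose $t_n\to\infty$ and $g_n\to e$ with $u_{t_n}\Lambda=g_n\Lambda$. Then $\gamma_n=u_{-t_n}g_n$ stabilizes $\Lambda$, and $P\circ\gamma_n=P\circ g_n$ for all $P\in\cW$. We first show that
\begin{equation}\label{eq:fixed}
\text{no nonzero vector of $E$ is fixed by $\gamma_n$ for infinitely many $n$.}
\end{equation}
Take an infinite set of indices, and consider the space of vectors fixed by all the corresponding $\gamma_n$. It is spanned by vectors of $\Delta(\Lambda)$, since the $\gamma_n$ act by integer matrices in a basis of this lattice. For $w$ in this space, $w\circ u_{-t_n}=w\circ g_n^{-1}$ is bounded along our indices. So the polynomial $t\mapsto w\circ u_t$ is constant, and $w\in W$. As $\Lambda$ is irrational, the space is zero. This proves \eqref{eq:fixed}.

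Suppose that the lemma fails for an open neighbourhood $O$. By \eqref{eq:shape},
\begin{equation}\label{eq:bad}
Q_0\circ\gamma-Q_0\in\spn(L_0^2,L_0)\quad\text{whenever $\gamma\in UO$ and $\gamma\Lambda=\Lambda$.}
\end{equation}
Let $m$ be large, so that $\gamma_m$ lies in the open set $UO$. For $n$ large in terms of $m$, so do $\gamma_n$ and $\gamma_n\gamma_m=u_{-t_n}g_n\gamma_m$. The polynomial $P=Q_0\circ\gamma_n-Q_0$ is then nonzero by \eqref{eq:fixed}. By \eqref{eq:bad}, both $P$ and
$$P\circ g_m=P\circ\gamma_m=Q_0\circ(\gamma_n\gamma_m)-Q_0\circ\gamma_m$$
lie in $\spn(L_0^2,L_0)$. Comparing terms of highest degree, we find that the linear part $h_m$ of $g_m$ satisfies $L_0\circ h_m=\lambda_mL_0$ for some $\lambda_m$.

Thus $h_m$ preserves the plane $p_3=0$. By \eqref{eq:bad} it also preserves the restriction $-p_2^2$ of $Q_0$ to this plane. Being close to the identity, $h_m$ is therefore upper triangular with diagonal $(\lambda_m^{-1},1,\lambda_m)$. The linear part of $\gamma_m$ has the same diagonal, and it preserves the lattice $\Lambda-\Lambda$. So its trace $\lambda_m^{-1}+1+\lambda_m$ is an integer. Since $\lambda_m\to1$, we get $\lambda_m=1$ for all large $m$. Then $\gamma_m$ fixes the class of $L_0$ in $E$ for all large $m$, contrary to \eqref{eq:fixed}.
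\end{proof}

\begin{lemma}\label{lem:drift}
Let $\Lambda$ be irrational and strongly recurrent. Then there are $c\in\RR$ and real polynomials $\alpha,\beta$, not both zero, with $\alpha(0)=\beta(0)=0$, such that each of the maps
\begin{equation}\label{eq:Phi}
\Phi_s(r,\ell)=\bigl(r+\alpha(s)\ell^2+\beta(s)\ell,\ (1+cs)^2\ell\bigr),\qquad s\in\RR,
\end{equation}
sends $A(\Lambda)$ into itself.
\end{lemma}

\begin{proof}
Lemma \ref{lem:return} gives $g_n\to e$ with $f(g_n\Lambda)=f(\Lambda)$ and $Q_0\circ g_n\notin\cW$. Write
$$Q_0\circ g_n\circ u_t=Q_0\circ g_n+\sum_{j=1}^4t^jP_{n,j}.$$
For each $n$ the polynomials $P_{n,j}$ are not all zero, and they tend to zero as $n\to\infty$. Define $T_n>0$ by $\max_jT_n^j\|P_{n,j}\|=1$, so that $T_n\to\infty$. Along a subsequence, $Q_0\circ g_n\circ u_{sT_n}$ converges coefficientwise to a limit $F_s$ which is a nonconstant polynomial in $s$, with $F_0=Q_0$. Replacing $s$ by $s+t/T_n$ shows that $F_s\circ u_t=F_s$ for all $t$. By \eqref{eq:shape}, therefore,
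\begin{equation}\label{eq:limit}
Q_0\circ g_n\circ u_{sT_n}\longrightarrow Q_0+\alpha(s)L_0^2+\beta(s)L_0,
\end{equation}
where the polynomials $\alpha,\beta$ vanish at $0$ and are not both zero. Let $\theta_n$ be the $(2,1)$ entry of the linear part of $g_n$. We may also assume that
\begin{equation}\label{eq:c}
\theta_nT_n/2\longrightarrow c\in[-\infty,\infty].
\end{equation}

Fix $s\ne0$ and $p\in\Lambda$ with $f(p)=(r,\ell)$ and $\ell\ne0$. By strong recurrence there are $s_n\to s$ with $u_{-s_nT_n}\Lambda\to\Lambda$. So there are points $p^{(n)}\to p$ with $u_{s_nT_n}p^{(n)}\in\Lambda$. The points $z_n=g_nu_{s_nT_n}p^{(n)}$ lie in $g_n\Lambda$, and so $f(z_n)\in A(\Lambda)$. Their first two coordinates are
\begin{align*}
z_{n,1}&=T_n^2\bigl(s^2\ell/2+o(1)\bigr),\\
z_{n,2}&=\theta_nT_n^2\bigl(s^2\ell/2+o(1)\bigr)+T_n\bigl(s\ell+o(1)\bigr).
\end{align*}
From \eqref{eq:limit}, \eqref{eq:c} and the identity $L_0(z_n)=(z_{n,2}^2+Q_0(z_n))/(2z_{n,1})$, we obtain
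\begin{equation}\label{eq:values}
Q_0(z_n)\to r+\alpha(s)\ell^2+\beta(s)\ell,\qquad L_0(z_n)/\ell\to(1+cs)^2\in[0,\infty].
\end{equation}
If $c$ is finite, this gives $\Phi_s(r,\ell)\in A(\Lambda)$. The same is trivially true when $s=0$ or $\ell=0$, and the lemma follows by continuity of $\Phi_s$.

If $c$ is infinite, put $T_n'=2/|\theta_n|$. Then $T_n'\to\infty$ and $T_n'/T_n\to0$. So, along a subsequence, \eqref{eq:limit} and \eqref{eq:c} hold for $T_n'$ with $(0,0,\pm1)$ in place of $(\alpha,\beta,c)$. The preceding paragraph, applied to $T_n'$, shows that $A(\Lambda)$ is invariant under $(r,\ell)\mapsto(r,\lambda\ell)$ for all $\lambda>0$. For the original points $z_n$, the ratio $L_0(z_n)/\ell$ is eventually positive by \eqref{eq:values}, and hence $(Q_0(z_n),\ell)\in A(\Lambda)$. Passing to the limit gives the lemma with the original $\alpha,\beta$ and with $0$ in place of $c$.
\end{proof}

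\begin{lemma}\label{lem:fill}
If $\Lambda$ is irrational and the conclusion of Lemma \ref{lem:drift} holds with $c=0$, then $A(\Lambda)=\RR^2$.
\end{lemma}

\begin{proof}
The coefficient of the highest power of $s$ in $\alpha(s)\ell^2+\beta(s)\ell$ is a nonzero polynomial in $\ell$ which vanishes at $0$. Let $I$ be any bounded open interval whose closure contains none of its roots, and let $\sigma$ be its sign on $I$. For each $p\in\Lambda$ with $L_0(p)\in I$, the set $A(\Lambda)$ contains the half-line
$$\{(Q_0(p)+\sigma t,\,L_0(p)):t\ge0\}.$$
It suffices to show that $Q_0$ is unbounded above and below on these points $p$. For then the closed set $A(\Lambda)$ meets $\{r\}\times I$ for every $r\in\RR$ and every such $I$.

The group $L_0(\Lambda-\Lambda)$ is dense in $\RR$, since otherwise $\Delta(\Lambda)$ would contain a nonzero multiple of $L_0$. For each $k\in\ZZ$, choose a point of $\Lambda$ of the form $(k,0,0)+O(1)$. The values of $L_0$ at these points lie in a compact interval, which is covered by finitely many translates $I-L_0(v)$ with $v\in\Lambda-\Lambda$. Adding one of these finitely many $v$, we obtain $p\in\Lambda$ with $p=(k,0,0)+O(1)$ and $L_0(p)\in I$. Then $Q_0(p)=2kL_0(p)+O(1)$. As $0\notin\overline I$, these values are unbounded in both directions.
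\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Suppose that \eqref{eq:irr} fails. After clearing denominators, we see that all values of $(Q_\xi,L)$ on $\ZZ^3$ lie in a set
$$\{(r,\ell):ar+b\ell^2+c\ell+d\in\ZZ\},\qquad(a,b,c)\ne0.$$
This is a proper closed subset of $\RR^2$, so density fails.

Now assume \eqref{eq:irr}. Tangency means that $Q$ has rank one on the plane $\{L=0\}$. So $\pm Q=2KL-M^2$ for some linear forms $K,M$, and $K,M,L$ are independent because $Q$ is nondegenerate. Choose $\delta\ne0$ so that the linear map $h=\delta\cdot(K,M,L)$ has determinant $1$, and define $g\in G$ by $gx=h(x+\xi)$. Then
$$Q_0\circ g=\pm\delta^2Q_\xi,\qquad L_0\circ g=\delta\bigl(L+L(\xi)\bigr).$$
Condition \eqref{eq:irr} thus says that $\Lambda_0=g\ZZ^3$ is irrational, and we must prove that $A(\Lambda_0)=\RR^2$. By Lemma \ref{lem:rec}, it is enough to prove that $A(\Lambda)=\RR^2$ when $\Lambda$ is irrational and strongly recurrent.

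Take $\alpha,\beta,c$ and $\Phi_s$ from Lemma \ref{lem:drift}. If $c=0$, Lemma \ref{lem:fill} finishes the proof. If $c\ne0$, put $a=-\alpha'(0)/(4c)$ and $b=-\beta'(0)/(2c)$, and define
$$v(p)=\bigl(p_1+\tfrac12(ap_3+b),\,p_2,\,p_3\bigr),\qquad S(r,\ell)=(r+a\ell^2+b\ell,\,\ell).$$
The element $v\in G$ commutes with $U$, so $v\Lambda$ is again irrational and strongly recurrent. Since $f\circ v=S\circ f$, we have $A(v\Lambda)=S(A(\Lambda))$. This set is sent into itself by $\Psi_s=S\Phi_sS^{-1}$, which has the form \eqref{eq:Phi} with $\alpha$ and $\beta$ replaced by
$$\alpha(s)+a\bigl((1+cs)^4-1\bigr)\quad\text{and}\quad\beta(s)+b\bigl((1+cs)^2-1\bigr).$$
By the choice of $a$ and $b$, both are $O(s^2)$ as $s\to0$. Hence the $k$-th iterate of $\Psi_{s/k}$ sends a given point $(r,\ell)$ to
$$\bigl(r+O(1/k),\ (1+cs/k)^{2k}\ell\bigr),$$
which tends to $(r,e^{2cs}\ell)$ as $k\to\infty$. So $A(v\Lambda)$ is invariant under all the dilations $(r,\ell)\mapsto(r,\lambda\ell)$, $\lambda>0$.

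Apply Lemma \ref{lem:drift} once more, now to $v\Lambda$, obtaining $\alpha_1,\beta_1,c_1$. Composing with a dilation removes the factor $(1+c_1s)^2$ for all but at most one $s$, and the remaining $s$ follows by continuity. So the conclusion of Lemma \ref{lem:drift} holds for $v\Lambda$ with $\alpha_1,\beta_1$ and $0$. Lemma \ref{lem:fill} gives $A(v\Lambda)=\RR^2$, and therefore $A(\Lambda)=\RR^2$. \qed

\section{Proof of Corollary \ref{cor:BG}}
By Theorem \ref{thm:main}, density fails exactly when some nonzero combination $aQ_\xi+bL^2+cL$ is rational. If $c=0$, this contradicts \eqref{eq:BG}. If $a=0$ and $c\ne0$, then $cL$ is rational, hence so is $c^2L^2$, which again contradicts \eqref{eq:BG}. So $ac\ne0$.

To see that the exception occurs, take
$$Q(x)=2x_1x_3-x_2^2,\qquad\xi=(1,\sqrt2,1),\qquad L(x)=x_1-\sqrt2\,x_2+x_3.$$
Then $Q(\xi)=0$, the plane $\{L=0\}$ is tangent to the cone at $\xi$, and
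$$Q_\xi=Q+2L.$$
If $a\ne0$, the linear part $2aL$ of $aQ_\xi+bL^2$ is not a multiple of an integral form. If $a=0$ and $b\ne0$, the quadratic part $bL^2$ is not such a multiple. So \eqref{eq:BG} holds. Yet $Q_\xi-2L$ takes only integer values on $\ZZ^3$. \qed

\medskip
\noindent\textbf{Remark}:
The example is unaffected if irrationality is expressed through the shift vector, as is also done in \cite{BG}. Indeed $aQ_\xi+bL^2=(aQ+bL^2)_\xi$ here, and $\xi$ is not a multiple of an integer vector. The example escapes the argument of \cite{BG} because the list in Lemma 5.2 there omits the conjugates of $\SO(Q_0)^\circ$ by nonzero translations along the first axis. These groups also contain $U$.

\end{document}
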